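\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}

\title{A Geometric-Series Proof of Spectral Stability for Energy-Truncated Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\tableofcontents

\begin{abstract}
We give a short proof of Ukai's volume-uniform spectral-overlap theorem for energy-truncated Hamiltonians of bounded finite-range quantum spin systems. One argument covers finite volumes and GNS representations of infinite-volume ground states, with the original constants and the full range of parameters. It consists of the standard nested-commutator estimate and a geometric series for the low-energy projection of the truncated Hamiltonian.

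The argument also gives more. The truncation error satisfies a volume-uniform operator-norm bound on all spectral windows that end a fixed distance below the cutoff. As a result, the whole spectral leakage is exponentially small in the cutoff.
\end{abstract}

\section{Introduction}
Energy truncation replaces a many-body Hamiltonian by an operator whose norm does not grow with the system. One writes $H=K+V$, where $V$ collects the interactions inside a finite region, and sets $\bar H=\min(K,M)+V$ for a cutoff $M$. The construction is useful because $H$ and $\bar H$ nearly agree at low energy. Statements of this kind underlie several proofs of area laws \cite{AKLV,ALVV,KS}.

Ukai \cite{Ukai} recently proved such a statement uniformly in the volume, and also in the thermodynamic limit. It bounds the leakage
\[
\bigl\|E^H[q,\infty)\,P\bigr\|,\qquad P:=E^{\bar H}(-\infty,p],\quad p<q,
\]
by a ratio of energies plus a remainder that is exponentially small in $M$. Here $E^H$ and $E^{\bar H}$ are the spectral measures. The purpose of this paper is to prove that theorem more simply.

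\subsection{The volume-dependent obstruction revisited}
The direct way to control the leakage is to bound $\|(H-\bar H)P\|$. This route is avoided in \cite{Ukai}, because an Ising example \cite[Appendix A]{Ukai} shows that this norm can grow with the volume.

That example, however, takes $p=M$. We show that the norm is bounded uniformly in the volume as soon as $p$ lies a fixed distance below $M$. For the remaining values of $p$, the bounds to be proved are at least $1$ and hold trivially. The direct route is therefore open whenever there is something to prove.

\subsection{Geometric-series method and main results}
Let $v$ be the norm of the interaction in the finite region. Locality enters only through the estimate $\|e^{\lambda K}Ve^{-\lambda K}\|\leq2v$, with a volume-independent $\lambda>0$. For $Q=E^K[a,\infty)$, we iterate the identity
\[
P=(I-Q)P+Q(M-\bar H)\,P\,(M-\bar H)^{-1},
\]
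where the inverse is taken on the range of $P$. If $p+2v<a\leq M$, the resulting series converges geometrically, and it still does so after multiplication by $e^{\lambda K}$. Hence $e^{\lambda K}P$ is bounded. Since $H-\bar H=(K-M)_+$ is a function of $K$, this gives
\[
\|(H-\bar H)P\|\leq(M-p)\,e^{-\lambda(M-p-2v)}
\qquad\text{for } p\leq M-2v-\lambda^{-1},
\]
which is Proposition \ref{prop_norm}. The spectral-overlap theorem, Theorem \ref{thm_main}, follows in a few lines, together with a sharper bound that has no ratio term.

\subsection{Relation to previous finite-volume work}
Arad, Kitaev, Landau, and Vazirani \cite{AKLV} introduced energy truncation for gapped chains. Arad, Kuwahara, and Landau \cite{AKL} treated general low-energy windows, using exponential conjugation, an idea they attribute to Hastings. Proposition \ref{prop_norm} is an estimate of the type stated in \cite[Theorem 2.6]{AKL}, but for the truncation of \cite{Ukai} and with a restriction on the window. Kuwahara and Saito \cite{KS} proved ground-state stability under truncation of several blocks.

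The only earlier proof of the spectral-overlap theorem known to us is the one in \cite{Ukai}, which develops the scheme of \cite{AKL}. Starting from the bound on $e^{\lambda K}Ve^{-\lambda K}$, it transfers that bound to $\min(K,M)$ by a block decomposition (Lemma B.2 there), estimates a Dyson series (Lemma B.3), derives off-diagonal bounds for general operators (Lemmas 3.7 and 4.7), converts them into tail bounds (Lemmas 3.8 and 4.8), and finally splits the leakage at the cutoff. We keep the starting point, which we reprove, and replace this chain by one geometric series. In particular, we never conjugate by the exponential of a truncated operator.

The tools we use are classical. The series is the usual iterative solution of a Sylvester-type equation \cite{BhR}. The step from an operator-norm bound to an overlap bound is the $\sin\Theta$ argument of Davis and Kahan \cite{DK}. The boundedness of $e^{\lambda K}P$ is analogous to the exponential decay of states below an ionization threshold \cite{CT,Gr}, with $K$ in the role of distance and $M$ in the role of the threshold.

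\subsection{Relation to previous infinite-volume work}
Liu, Yi, Zhou, and Zou \cite{LYZZ} studied truncation for gapped ground states of infinite chains. General spectral windows were treated in \cite{Ukai}, where products of unbounded exponentials are justified by analytic continuation. Here the locality estimate is written as an identity between bounded operators, $Ve^{-\lambda K}=e^{-\lambda K}V'$, and the series produces a factorization $P=e^{-\lambda K}Y$ with $Y$ bounded. This factorization also supplies the domain information that we need, so infinite systems require no separate proof.

\subsection{Organization of the paper}
Section \ref{S_notation} fixes the notation and proves the commutator estimate. Section \ref{S_main} defines the truncated Hamiltonian, states the theorem and its spectral consequences, and gives the proofs.

\section{Notation and general setup}\label{S_notation}
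Let $\Gamma\subset\mathbb Z^\nu$ carry the $\ell^1$-distance $d(x,y)$ and a finite-dimensional spin at each site. For a finite subset $Z\Subset\Gamma$, let $\mathcal A_Z$ be the matrix algebra of the spins in $Z$. Elements of these algebras are called local observables. An interaction assigns a self-adjoint $\Phi(Z)\in\mathcal A_Z$ to each $Z\Subset\Gamma$, and we put $H_Z:=\sum_{Z'\subset Z}\Phi(Z')$.

\begin{assumption}
There is $\mathfrak r_\Phi<\infty$ such that $\Phi(Z)=0$ if $\operatorname{diam}Z>\mathfrak r_\Phi$, and
\[
0<\mathfrak j_\Phi:=\sup_{x\in\Gamma}\sum_{Z\ni x}\|\Phi(Z)\|<\infty.
\]
\end{assumption}

A nonzero term $\Phi(Z)$ then has $|Z|\leq N_\Phi:=\sup_{x\in\Gamma}|\{y\in\Gamma\,;\,d(x,y)\leq\mathfrak r_\Phi\}|$. Throughout, we fix $X\Subset\Gamma$ and write
\[
v:=\|H_X\|,\qquad \lambda:=\frac1{4\mathfrak j_\Phi(N_\Phi+|X|)}.
\]

\subsection{A preliminary lemma on nested commutators}
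Let $X\subset\Lambda\subset\Gamma$, with $\Lambda$ possibly infinite. For a local observable $A$, the sum
\[
D(A):=\sum_{Z\Subset\Lambda,\ Z\not\subset X}[\Phi(Z),A]
\]
has finitely many nonzero terms and is again local. The following estimate is standard; compare the proof of \cite[Theorem 6.2.4]{BR}.

\begin{lemma}\label{lem_comm}
For every $n\geq0$, we have $\|D^n(H_X)\|\leq n!\,(2\lambda)^{-n}v$.
\end{lemma}

\begin{proof}
A term $[\Phi(Z_n),\dots,[\Phi(Z_1),H_X]\dots]$ vanishes unless each $Z_k$ meets $X\cup Z_1\cup\dots\cup Z_{k-1}$. This set has at most $k(N_\Phi+|X|)$ sites. Summing over $Z_n,\dots,Z_1$ in turn gives
\[
\|D^n(H_X)\|\leq v\prod_{k=1}^n2\mathfrak j_\Phi k(N_\Phi+|X|)=n!\,(2\lambda)^{-n}v.\qedhere
\]
\end{proof}

\section{Finite and Infinite Systems}\label{S_main}
\subsection{Setup}
We consider a representation $\pi$ of the observables in $\Lambda$ on a Hilbert space $\mathcal H$, and a self-adjoint operator $H\geq0$ on $\mathcal H$, in either of two settings.
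\begin{itemize}
\item (finite volume) $X\subset\Lambda\Subset\Gamma$, $\pi$ is the defining representation of $\mathcal A_\Lambda$, and $H$ is $H_\Lambda$ with its lowest eigenvalue normalized to $0$.
\item (infinite volume) $\Lambda=\Gamma$, $(\mathcal H,\pi,\Omega)$ is the GNS triple of a ground state $\omega$ of the infinite-volume dynamics $\alpha_t$, and $H$ is the GNS Hamiltonian. Thus $H\Omega=0$ and $e^{itH}\pi(A)e^{-itH}=\pi(\alpha_t(A))$.
\end{itemize}
In both settings, every local observable $A$ in $\Lambda$ satisfies
\begin{equation}\label{eq_generator}
\frac{d}{dt}\Big|_{t=0}e^{itH}\pi(A)e^{-itH}=i\sum_{Z\Subset\Lambda}\pi\bigl([\Phi(Z),A]\bigr)
\end{equation}
in norm. In infinite volume, this is part of the standard construction of $\alpha_t$ \cite[Theorem 6.2.4]{BR}.

\begin{definition}[Energy-truncated Hamiltonian]
Let $V:=\pi(H_X)$ and $K:=H-V$, with $\operatorname{Dom}(K)=\operatorname{Dom}(H)$. For $M>v$, set
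\[
\bar K:=\min(K,M),\qquad \bar H:=\bar K+V.
\]
\end{definition}

Since $K\geq-v>-M$, we have $\bar K=KE^K(-M,M)+ME^K[M,\infty)$. This is therefore the truncation of \cite{Ukai}, whose finite-volume setting is the case $X=\partial L$, $K=H'_L+H'_{L^c}$. The operators $\bar H$ and $e^{-\lambda K}$ are bounded, and
\[
\bar H\geq-2v,\qquad H-\bar H=(K-M)_+\quad\text{on }\operatorname{Dom}(H),
\]
where $x_+:=\max(x,0)$.

\subsection{Main Theorem}
Parts (i) and (ii) below are \cite[Theorems 3.2 and 4.3]{Ukai}. Part (iii) is the sharper bound from which we deduce them.

\begin{theorem}\label{thm_main}
In either setting, put
\begin{align*}
\delta(p,q)&:=2\sqrt2\,(M+5v+q)\,e^{-\lambda(M-2p-18v)},\\
\eta(\epsilon,\delta)&:=2\sqrt2\,(M+v+\delta)\,e^{-\lambda(M-2\epsilon-10v)}.
\end{align*}
\begin{itemize}
\item[(i)] If $q>p\geq-2v$, then
\[
\left\|\bigl(I-E^H(-\infty,q)\bigr)E^{\bar H}(-\infty,p]\right\|\leq\frac{p+2v+\delta(p,q)}{q+2v}.
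\]
\item[(ii)] If $\delta>\epsilon\geq0$, then
\[
\left\|\bigl(I-E^H(-\delta,\delta)\bigr)E^{\bar H}[-\epsilon,\epsilon]\right\|\leq\frac{\epsilon+\eta(\epsilon,\delta)}{\delta}.
\]
\item[(iii)] If $q>p\geq-2v$, then
\[
\left\|E^H[q,\infty)\,E^{\bar H}(-\infty,p]\right\|\leq\max\Bigl\{\frac{M-p}{q-p},\,e\Bigr\}\,e^{-\lambda(M-p-2v)}.
\]
\end{itemize}
\end{theorem}

For completeness, we also derive the consequences \cite[Theorem 3.4 and Corollary 4.4]{Ukai}, by the rank argument used there. For $0\leq j<\dim\mathcal H$, let
\[
\epsilon_j:=\inf\{p\,;\,\operatorname{Rank}E^H(-\infty,p]\geq j+1\},\qquad \delta_j:=\delta(\epsilon_j,\epsilon_j),
\]
and define $\bar\epsilon_j$ in the same way from $\bar H$. The numbers $\epsilon_j$ and $\bar\epsilon_j$ are the min--max values. In finite volume, they are the eigenvalues counted with multiplicity.

\begin{corollary}
\begin{itemize}
\item[(i)] We have $\epsilon_j-\delta_j\leq\bar\epsilon_j\leq\epsilon_j$.
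\item[(ii)] Suppose that $E^H(-\infty,\Delta)=|\Omega\rangle\langle\Omega|$ for a unit vector $\Omega$, and that $\Delta>2\delta_0+\eta$, where $\eta:=\eta(2\delta_0,\Delta)$. Then $E^{\bar H}[-2\delta_0,2\delta_0]\neq0$, and every unit vector $\bar\Omega$ in its range satisfies
\[
|\langle\Omega,\bar\Omega\rangle|^2\geq1-\Bigl(\frac{2\delta_0+\eta}{\Delta}\Bigr)^2.
\]
\end{itemize}
\end{corollary}

\begin{proof}
(i): The upper bound is the min--max principle for $\bar H\leq H$. For the lower bound, it suffices to show that $E^{\bar H}(-\infty,p]$ has rank at most $j$ when $-2v\leq p<\epsilon_j-\delta_j$. For such $p$ and $q=\epsilon_j$, the bound in Theorem \ref{thm_main}(i) is less than $1$. Hence $E^H(-\infty,\epsilon_j)$, which has rank at most $j$, is injective on the range of $E^{\bar H}(-\infty,p]$.

(ii): By (i), the bottom of the spectrum of $\bar H$ lies in $[-\delta_0,0]$, so the projection is nonzero. Now apply Theorem \ref{thm_main}(ii) with $(\epsilon,\delta)=(2\delta_0,\Delta)$.
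\end{proof}

\subsection{Lemmas and Proof of Theorem \ref{thm_main}}
We need two statements. The first expresses Lemma \ref{lem_comm} through the Hadamard formula. Its content is known \cite[Lemmas 4.9(i) and B.1]{Ukai}, and we prove it directly in Subsection \ref{S_local}. The second is the new step, proved in Subsection \ref{S_norm}.

\begin{lemma}\label{lem_local}
There is a bounded operator $V'$ with $Ve^{-\lambda K}=e^{-\lambda K}V'$ and $\|V'\|\leq2v$.
\end{lemma}

\begin{proposition}\label{prop_norm}
If $\lambda(M-p-2v)\geq1$, then $P:=E^{\bar H}(-\infty,p]$ maps $\mathcal H$ into $\operatorname{Dom}(H)$, and
\[
\|(H-\bar H)P\|\leq(M-p)\,e^{-\lambda(M-p-2v)}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $q>p\geq-2v$, and put $F:=E^H[q,\infty)$, $P:=E^{\bar H}(-\infty,p]$ and $\ell:=\|FP\|\leq1$.

(iii): If $\lambda(M-p-2v)<1$, the asserted bound exceeds $1$. Otherwise Proposition \ref{prop_norm} applies. Since $P$ commutes with $\bar H$,
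\[
(H+2v)FP=FP\,(\bar H+2v)P+F(H-\bar H)P.
\]
The left side has norm at least $(q+2v)\ell$. The first term on the right has norm at most $(p+2v)\ell$, because $\bar H\geq-2v$. Thus $(q-p)\ell\leq\|(H-\bar H)P\|$, which gives (iii).

(i): Both $M-p$ and $q-p$ are at most $M+5v+q$. Moreover, $e<2\sqrt2$ and $p+2v\leq2p+18v$. Hence (iii) gives $(q-p)\ell\leq\delta(p,q)$. Add $(p+2v)\ell\leq p+2v$ and divide by $q+2v$.

(ii): Take $(p,q)=(\epsilon,\delta)$. Since $H\geq0$, the norm in (ii) is at most $\ell$. Both $M-\epsilon$ and $\delta-\epsilon$ are at most $M+v+\delta$, and $\epsilon+2v\leq2\epsilon+10v$. Hence (iii) gives $(\delta-\epsilon)\ell\leq\eta(\epsilon,\delta)$. Add $\epsilon\ell\leq\epsilon$ and divide by $\delta$.
\end{proof}

\subsection{Proof of Lemma \ref{lem_local}}\label{S_local}
\begin{proof}
Put $V_n:=\pi(D^n(H_X))$ and $V':=\sum_{n\geq0}\lambda^nV_n/n!$. By Lemma \ref{lem_comm}, $\|V'\|\leq\sum_{n\geq0}2^{-n}v=2v$.

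Taking matrix elements of \eqref{eq_generator} shows that $[H,V_n]=[V,V_n]+V_{n+1}$ as forms on $\operatorname{Dom}(H)$. That is,
\[
\langle K\phi,V_n\psi\rangle-\langle\phi,V_nK\psi\rangle=\langle\phi,V_{n+1}\psi\rangle
\qquad(\phi,\psi\in\operatorname{Dom}(K)).
\]
For $\Pi:=E^K[-m,m]$, the operator $K\Pi$ is bounded, and this identity gives $[K\Pi,\Pi V_n\Pi]=\Pi V_{n+1}\Pi$. The Hadamard formula $e^ABe^{-A}=\sum_n\operatorname{ad}_A^n(B)/n!$ for bounded operators now yields
\[
e^{\lambda K\Pi}\,\Pi V\Pi\,e^{-\lambda K\Pi}=\Pi V'\Pi,
\qquad\text{that is,}\qquad
\Pi\bigl(Ve^{-\lambda K}-e^{-\lambda K}V'\bigr)\Pi=0.
\]
As $m\to\infty$, $\Pi$ tends strongly to $I$, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop_norm}}\label{S_norm}
\begin{proof}
Put $a:=p+2v+\lambda^{-1}\leq M$ and $Q:=E^K[a,\infty)$. Let $R$ be the inverse of $M-\bar H$ on the range of $P$, extended by zero. Then $\|R\|\leq(M-p)^{-1}$ and $P=(M-\bar H)PR$. Substituting this into the last term of $P=(I-Q)P+QP$, we get
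\begin{equation}\label{eq_fixed}
P=(I-Q)P+TPR,\qquad T:=Q(M-\bar K-V).
\end{equation}

Set $T':=Q(M-\bar K-V')$. Since $Q$ and $\bar K$ are functions of $K$, Lemma \ref{lem_local} gives $Te^{-\lambda K}=e^{-\lambda K}T'$. Since $a\leq\bar K\leq M$ on the range of $Q$,
\[
\|T\|,\ \|T'\|\leq M-a+2v=\rho\,(M-p),\qquad \rho:=1-\frac1{\lambda(M-p)}\in[0,1).
\]
Also, $I-Q=e^{-\lambda K}C$, where $C:=e^{\lambda K}E^K(-\infty,a)$ has norm at most $e^{\lambda a}$.

We now iterate \eqref{eq_fixed}. The remainder $T^nPR^n$ has norm at most $\rho^n$, so
\[
P=\sum_{n=0}^\infty T^n(I-Q)PR^n=e^{-\lambda K}Y,\qquad
Y:=\sum_{n=0}^\infty(T')^nCPR^n,
\]
where both series converge in norm and
\[
\|Y\|\leq\frac{e^{\lambda a}}{1-\rho}=\lambda(M-p)\,e^{\lambda(p+2v)+1}.
\]
The range of $e^{-\lambda K}$ lies in $\operatorname{Dom}(K)=\operatorname{Dom}(H)$, and hence so does the range of $P$. Finally, $\sup_x(x-M)_+e^{-\lambda x}=\lambda^{-1}e^{-\lambda M-1}$, and therefore
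\[
\|(H-\bar H)P\|\leq\bigl\|(K-M)_+e^{-\lambda K}\bigr\|\,\|Y\|\leq(M-p)\,e^{-\lambda(M-p-2v)}.\qedhere
\]
\end{proof}

\end{document}
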